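\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\sG}{\mathscr{G}}
\newcommand{\Gnp}{\mathbb{G}(n,p)}
\newcommand{\Gk}{\mathbb{G}^{(k)}(n,p)}
\newcommand{\rainbow}{\stackrel{\mathrm{rbw}}{\longrightarrow}}
\newcommand{\B}{\mathcal B}
\newcommand{\F}{\mathcal F}
\newcommand{\K}{\mathcal K}
\newcommand{\sS}{\mathcal S}
\newcommand{\T}{\mathcal T}
\newcommand{\eps}{\varepsilon}
\let\phi=\varphi

\title{Rainbow subgraphs in randomly perturbed\\ dense graphs and hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
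\maketitle

\begin{abstract}
Write $\Gamma\rainbow H$ if every proper edge-colouring of $\Gamma$ contains a rainbow copy of $H$. Aigner-Horev, Danon, Hefetz and Letzter found the threshold for $G\cup\Gnp\rainbow H$ when $H$ is a large clique and $G$ has density $d\le 1/2$. We treat general $H$, every density and every uniformity.

For graphs, the threshold is $n^{-1/m}$ whenever $m\ge19$, where $m$ is the least maximum $2$-density of what remains of $H$ after deleting a subgraph whose chromatic number is at most $\lceil 1/(1-d)\rceil$. If each colour may appear up to $b\ge3$ times at a vertex, we determine the threshold for every $H$ and every $d$.

For $k$-uniform hypergraphs, the threshold lies between $n^{-1/m}$ and $n^{-1/\mu}$ times a polylogarithm, once the analogous parameter $m$ is large. Here $\mu$ is a new density and $\mu-m=O(m^{-1/(k-1)})$. Neither exponent can be improved in general. For $k\ge3$, large $t$ and $0<d\le k!/k^k$, we determine the threshold for $K_t^{(k)}$ exactly, and it is governed by $\mu$ rather than by $m$.
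\end{abstract}

\section{Introduction}

Given an $n$-vertex graph $G$, called the \emph{seed}, its \emph{random perturbation} is the union $G\cup\Gnp$. Bohman, Frieze and Martin~\cite{BFM} introduced this model and showed that a dense seed reduces the number of random edges needed for Hamiltonicity. We write $\sG_{d,n}$ for the family of $n$-vertex graphs with at least $d\binom n2$ edges.

Krivelevich, Sudakov and Tetali~\cite{KST}, extending work on cliques~\cite{BFKM}, determined when $\sG_{d,n}\cup\Gnp$ contains a fixed graph $H$. One splits $V(H)$ into as many parts as the seed can join completely, and the random edges supply the insides of the parts. They also began the study of Ramsey properties in this model. This was continued for cliques and cycles by Das and Treglown~\cite{DT}, for vertex colourings of general graphs by Calbet, Falgas-Ravry and Hyde~\cite{CFH}, and for expansions of cliques in hypergraphs by Aigner-Horev, Hefetz and Schacht~\cite{AHS}.

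Our subject is the \emph{anti-Ramsey} problem. An edge-colouring of a $k$-uniform hypergraph ($k$-graph, for short) is \emph{locally $b$-bounded} if no set of $k-1$ vertices lies in more than $b$ edges of one colour. It is \emph{proper} if this holds with $b=1$. A subgraph is \emph{rainbow} if its edges have distinct colours. We write $\Gamma\rainbow_b H$ if every locally $b$-bounded colouring of $\Gamma$ contains a rainbow copy of $H$, and we omit $b$ when $b=1$. With $e_H(X)$ denoting the number of edges of $H$ inside $X$, the \emph{maximum $k$-density} of $H$ is
\[
m_k(H):=\max\left\{\frac{e_H(X)-1}{|X|-k}: X\subseteq V(H),\ |X|>k\right\}.
\]

For random graphs the problem goes back to R\"odl and Tuza~\cite{RT}. Kohayakawa, Konstadinidis and Mota~\cite{KKM14} proved that the threshold for $\Gnp\rainbow_b H$ is $O(n^{-1/m_2(H)})$. For proper colourings, this is tight for cliques and cycles on at least five vertices~\cite{BCMP,KMPS,NPSS} and, by a theorem of Kuperwasser~\cite{Kup}, whenever $m_2(H)\ge19$. It is not tight for $K_4$ and for infinitely many sparser graphs~\cite{AMM,KMPS}. For $b\ge2$ it is tight for every graph with a cycle, by Behague, Hancock, Hyde, Letzter and Morrison~\cite{BHHLM}. Nenadov, Person, \v Skori\'c and Steger~\cite{NPSS} treated complete hypergraphs under colourings whose colour classes have bounded size.

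The perturbed problem was introduced by Aigner-Horev, Danon, Hefetz and Letzter~\cite{ADHL1,ADHL2}. For $0<d\le1/2$ and $s\ge9$, they proved that the threshold for $\sG_{d,n}\cup\Gnp\rainbow K_s$ is $n^{-1/m_2(K_{\lceil s/2\rceil})}$. They also treated smaller cliques and odd cycles, and asked what happens for larger $d$.

\subsection{Our results}

Let $\sG^{(k)}_{d,n}$ be the family of $n$-vertex $k$-graphs with at least $d\binom nk$ edges. As in~\cite{ADHL1}, a property \emph{holds} asymptotically almost surely (a.a.s.) in $\sG^{(k)}_{d,n}\cup\Gk$ if it does so for every sequence of seeds. It \emph{fails} a.a.s.\ if it does so for some sequence of seeds. A function $\hat p$ is the \emph{threshold} if the property holds a.a.s.\ for $p=\omega(\hat p)$ and fails a.a.s.\ for $p=o(\hat p)$. Throughout, $H$ has more than $k$ vertices.

We begin with graphs. For $0<d<1$, let $r(d)$ be the least integer $r$ with $d\le1-1/r$. Set
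\[
m_2(H;r):=\min m_2\big(H[P_1]\cup\dots\cup H[P_r]\big),
\]
where the minimum is over all partitions $V(H)=P_1\cup\dots\cup P_r$.

\begin{theorem}\label{thm:graphs}
Let $H$ be a graph, let $0<d<1$ and $b\ge1$, and suppose that $m:=m_2(H;r(d))>1$. If $m\ge19$ or $b\ge3$, then the threshold for $\sG_{d,n}\cup\Gnp\rainbow_b H$ is $n^{-1/m}$.
\end{theorem}

The condition $m\ge19$ holds whenever $\chi(H)>38r(d)$. Hence, for each $d$, Theorem~\ref{thm:graphs} settles the problem for proper colourings for almost all graphs. Some lower bound on $m$ is needed, since $m_2(K_7;2)=5/2$ while the threshold for $K_7$ is $n^{-7/15}$~\cite{ADHL2}.

We have $m_2(H;r)\le1$ exactly when $V(H)$ splits into $r$ induced forests. In this case the threshold is given by a finite colouring problem. Write $T^{\vee r}$ for the graph obtained from $r$ disjoint copies of $T$ by adding all edges between different copies.

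\begin{proposition}\label{prop:forests}
Let $0<d<1$, $r:=r(d)$ and $b\ge1$, and suppose that $m_2(H;r)\le1$. There is a least integer $s\ge0$ such that $T^{\vee r}\rainbow_b H$ for some forest $T$ whose components have at most $s$ edges. If $s=0$, no random edges are needed. Otherwise, the threshold for $\sG_{d,n}\cup\Gnp\rainbow_b H$ is $n^{-1-1/s}$.
\end{proposition}

For $b\ge3$, these two results cover every graph and every density.

For hypergraphs, partitions are replaced by Tur\'an densities. Let $\pi(\sS)$ denote the Tur\'an density of a family $\sS$. By convention, $\pi(\emptyset)=1$, and $\pi(\sS)=-1$ if $\sS$ has an edgeless member. For a spanning subgraph $S\subseteq H$, which is the part to be supplied by the seed, let $H-S$ consist of the remaining edges and set
\[
\mu(S):=\max\left\{\frac{e_{H-S}(X)-\iota(X)}{|X|-k}: X\subseteq V(H),\ |X|>k\right\}.
\]
Here $\iota(X)=0$ if $X$ contains an edge of $S$, and $\iota(X)=1$ otherwise. Roughly speaking, at $p=n^{-1/m_k(H-S)}$ a typical random edge starts to lie in many copies of $H$. At $p=n^{-1/\mu(S)}$, typical seed edges do so as well. For $0\le d<1$ define
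\begin{align*}
m(H,d)&:=\min\{x:\pi(\{S: m_k(H-S)\le x\})<d\},\\
\mu(H,d)&:=\min\{x:\pi(\{S:\mu(S)\le x\})<d\}.
\end{align*}
For graphs and $d>0$, the Erd\H os--Stone--Simonovits theorem gives $m(H,d)=m_2(H;r(d))$.

\begin{theorem}\label{thm:hyper}
For every $k\ge2$ there exists $m_0$ such that the following holds. Let $H$ be a $k$-graph, let $0\le d<1$ and $b\ge1$, and write $m:=m(H,d)$ and $\mu:=\mu(H,d)$.
\begin{enumerate}
\item If $\mu>1$, then there is a constant $K$ such that $\sG^{(k)}_{d,n}\cup\Gk\rainbow_b H$ holds a.a.s.\ whenever $p\ge n^{-1/\mu}(\log n)^K$.
\item If $m\ge m_0$, then this property fails a.a.s.\ whenever $p=o(n^{-1/m})$.
\item If $m>0$, then $m\le\mu\le m+O_k(m^{-1/(k-1)})$.
\end{enumerate}
\end{theorem}

At $d=0$ both parameters equal $m_k(H)$, so we obtain the following.

\begin{corollary}
If $m_k(H)\ge m_0$, then the threshold for $\Gk\rainbow_b H$ is $n^{-1/m_k(H)}$, up to a polylogarithmic factor.
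\end{corollary}

Theorem~\ref{thm:graphs} shows that the lower bound in Theorem~\ref{thm:hyper} can be the truth. For complete hypergraphs it is the upper bound that is correct. Let
\[
q(k,t):=\binom tk-\max\{t_1\cdots t_k: t_1+\dots+t_k=t\}.
\]

\begin{theorem}\label{thm:cliques}
Let $k\ge3$, let $t$ be sufficiently large in terms of $k$, let $0<d\le k!/k^k$, and let $b\ge1$. The threshold for $\sG^{(k)}_{d,n}\cup\Gk\rainbow_b K_t^{(k)}$ is $n^{-(t-k)/q(k,t)}$.
\end{theorem}

Here $\mu=q(k,t)/(t-k)>m$. Thus, unlike in~\cite{ADHL1}, the threshold is polynomially larger than the maximum $k$-density of the random part predicts. The colouring behind the lower bound has matchings as colour classes. Hence Theorem~\ref{thm:cliques} also holds if a proper colouring is required to separate all intersecting edges.

We do not solve the problem in full. For graphs, the case $b\le2$ and $1<m<19$ remains open; the constant $19$ is inherited from~\cite{Kup}. For general hypergraphs we do not treat small $m$, and we do not locate the threshold between the two bounds of Theorem~\ref{thm:hyper}.

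\subsection{Overview of the proofs}

The $1$-statement of~\cite{ADHL1} builds a rainbow clique inside each side of the seed, using the K{\L}R theorem, and then joins the two. For $k\ge3$ the random edges of a copy of $H$ usually meet several sides, so this separation is not available. A union bound over colourings is not available either, since the seed has far more edges than the perturbation and is coloured after the perturbation is revealed.

We argue directly. Suppose that two edges $e,f$ of $H$ receive the same colour in many copies. Gluing such copies alternately along $e$ and $f$ gives many long walks whose first and last edges have the same colour. Colour classes are small, so these walks have few possible ends. On the other hand, the random edges allow only few walks between two given ends, and this bound does not depend on the colouring. Section~\ref{sec:walks} turns this into a proof of Theorem~\ref{thm:hyper}(1), and Section~\ref{sec:cliques} removes the logarithms for cliques. Counting walks to control repeated colours is also central to~\cite{KKM14} and to Janzer's work on rainbow Tur\'an numbers~\cite{Jan}.

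For graphs we remove the logarithms with the K{\L}R theorem and the random splitting of colours from~\cite{KKM14}. Our $0$-statements use growth sequences, as in~\cite{NPSS,RR}, and an adaptation of Kuperwasser's decomposition~\cite{Kup} to hypergraphs. For complete hypergraphs we instead repeat colours on the edges of the seed.

\section{Preliminaries}

Throughout, $R\sim\Gk$, logarithms are natural and $n$ is large. An \emph{embedding} is an injection that maps edges to edges. For a $k$-graph $F$, a set $X\subseteq V(F)$ and $\alpha>0$, write
\[
W_F(X):=n^{|X|}p^{e_F(X)},\qquad W(F):=W_F(V(F)),\qquad \delta_\alpha(F):=v(F)-\alpha e(F).
\]
We use the following known results.

\begin{theorem}[\cite{ES}, see also~\cite{Kee}]\label{thm:sat}
Let $\sS$ be a family of $k$-graphs on $h$ vertices. If $\pi(\sS)<d$, then there is $\eta>0$ such that, for large $n$, every $G\in\sG^{(k)}_{d,n}$ admits at least $\eta n^h$ embeddings of some member of $\sS$. If $\pi(\sS)\ge d$, then for every $n$ some $G\in\sG^{(k)}_{d,n}$ contains no member of $\sS$.
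\end{theorem}

A pair of vertex sets is \emph{$(\eps,p)$-regular} if passing to subsets of relative size at least $\eps$ changes its density by at most $\eps p$.

\begin{theorem}[{\cite[Theorem~1.6(i)]{CGSS}}]\label{thm:KLR}
For every graph $F$ and $\rho>0$ there are $\eps,\xi>0$ such that the following holds a.a.s.\ for every fixed $\eta>0$, whenever $p=\omega(n^{-1/m_2(F)})$. Let $(V_x)_{x\in V(F)}$ be disjoint sets of a common size $\ell\ge\eta n$, and let $M\ge\rho p\ell^2$. Suppose that a subgraph of $\Gnp$ has, for each $xy\in E(F)$, an $(\eps,p)$-regular pair $(V_x,V_y)$ with $M$ edges. Then it admits at least $\xi(M/\ell^2)^{e(F)}\ell^{v(F)}$ embeddings of $F$ that map each $x$ into $V_x$.
\end{theorem}

\begin{theorem}[{\cite[Theorem~1.4]{Tro}}]\label{thm:Bern}
Let $X_c$ be finitely many independent symmetric $n\times n$ random matrices with mean zero and $\|X_c\|\le B$, and let $\sigma^2:=\|\sum_c\mathbb E X_c^2\|$. Then
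\[
\mathbb P\Big[\big\|\textstyle\sum_cX_c\big\|\ge x\Big]\le2n\exp\Big(-\frac{x^2/2}{\sigma^2+Bx/3}\Big).
\]
\end{theorem}

Let $\varrho(\Gamma)$ denote the maximum of $e_\Gamma(X)/|X|$ over non-empty $X\subseteq V(\Gamma)$.

\begin{theorem}[{\cite[Theorem~1.4]{Kup}}]\label{thm:Kup}
Every graph $\Gamma$ with $\varrho(\Gamma)\ge18$ has a proper edge-colouring in which every rainbow subgraph $F$ satisfies $m_2(F)<\varrho(\Gamma)$.
\end{theorem}

We also use the standard second moment calculation, in the following form.

\begin{observation}\label{obs:second}
Let $F$ be a fixed $k$-graph.
\begin{enumerate}
\item For $X\subseteq V(F)$, the expected number of pairs of embeddings $\phi,\phi'$ of $F$ into $R$ whose images meet exactly in $\phi(X)$ is $O(W(F)^2/W_F(X))$.
\item Suppose that $W_F(X)\to\infty$ whenever $X$ spans an edge, and fix a set $\Phi$ of $\Omega(n^{v(F)})$ injections $V(F)\to[n]$. Then a.a.s.\ $(1+o(1))|\Phi|p^{e(F)}$ members of $\Phi$ embed $F$ into $R$.
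\end{enumerate}
\end{observation}

\section{Properties of $\Gk$}

\subsection{Counting extensions}

The following bound is of the type introduced by Spencer~\cite{Spe}. We need it for hypergraphs of growing size.

\begin{lemma}\label{lem:ext}
Let $F$ be a $k$-graph on a set $V$ of at most $\log n$ vertices, and let $A\subseteq V$. With probability at least $1-1/n$, every injection $A\to[n]$ extends to at most
\[
(\log n)^{3|V|}\max_{A\subseteq X\subseteq V}W(F)/W_F(X)
\]
embeddings of $F$ into $R$.
\end{lemma}

\begin{proof}
Let $M$ denote the maximum, and let $a:=\lceil\log n\rceil$. Fix an injection of $A$. Let $N$ count its extensions to injections of $V$ that map every edge not contained in $A$ to an edge of $R$.

To bound $\mathbb E N^a$, choose $a$ extensions one at a time. For each, let $X\supseteq A$ be the set of vertices mapped to vertices that are already in use. There are at most $(1+a|V|)^{|V|}$ choices for $X$ and its image, and at most $n^{|V\setminus X|}$ choices for the rest. Every edge not contained in $X$ is new. Hence $\mathbb EN^a\le\big((1+a|V|)^{|V|}M\big)^a$.

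By Markov's inequality, $N\le e^{|V|+1}(1+a|V|)^{|V|}M\le(\log n)^{3|V|}M$ with probability at least $1-n^{-|V|-1}$. A union bound completes the proof.
\end{proof}

\subsection{Clusters of dense subgraphs}

\begin{observation}\label{obs:growth}
Let $\alpha,C>0$ and $p=o(n^{-\alpha})$. For each $\ell\ge1$, let $\T_\ell$ be a family of at most $C^\ell$ $k$-graphs, each with at least $\ell$ edges and with $\delta_\alpha\le k$. Then a.a.s.\ $R$ contains no member of $\bigcup_\ell\T_\ell$ with $\delta_\alpha\le0$, and no member of $\T_{\lceil k\log n\rceil}$.
\end{observation}

\begin{proof}
Write $p=\theta n^{-\alpha}$. The expected number of copies of $F\in\T_\ell$ is at most $n^{\delta_\alpha(F)}\theta^\ell$, and $\sum_{\ell\ge1}(C\theta)^\ell+n^k(C\theta)^{k\log n}=o(1)$.
\end{proof}

Fix $H$ and $m>1$. Let $\F$ be the family of subgraphs $F\subseteq H$ that are minimal subject to $v(F)>k$ and $e(F)-1\ge m(v(F)-k)$. Call two copies of members of $\F$ in $R$ adjacent if they share an edge. A \emph{cluster} is the union of the copies in a connected class. Distinct clusters are edge-disjoint.

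\begin{lemma}\label{lem:clusters}
If $p=o(n^{-1/m})$, then a.a.s.\ every cluster $\Gamma$ satisfies $\varrho(\Gamma)<m$.
\end{lemma}

\begin{proof}
Write $\delta:=\delta_{1/m}$. Every $F\in\F$ has $\delta(F)\le k-1/m$. By minimality, every proper subgraph $F'\subseteq F$ with an edge has $\delta(F')\ge k-1/m$, with strict inequality if $v(F')>k$.

Suppose we add to a $k$-graph a copy of $F$ that shares an edge with it but is not contained in it. Then $\delta$ changes by $\delta(F)-\delta(F')\le0$, where $F'$ is the intersection. Call the step \emph{special} if $v(F')>k$. A special step lowers $\delta$ by at least some $\gamma=\gamma(H,m)>0$.

Grow a cluster from one copy, listing its edges in order of discovery. At each step, take the earliest listed edge that lies in a copy not yet contained in the current graph, and add such a copy. Stop when $\delta\le0$, when $\lceil k\log n\rceil$ copies have been used, or when the cluster is exhausted. At most $k/\gamma+1$ steps are special.

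The graph formed by $\ell$ copies is determined up to isomorphism by the following data:
\begin{itemize}
\item a non-decreasing sequence of positions in a list of length $O(\ell)$;
\item $O(1)$ further choices for each step;
\item $\ell^{O(1)}$ choices describing the special steps.
\end{itemize}
There are thus at most $C^\ell$ such graphs, for a constant $C$. By Observation~\ref{obs:growth}, a.a.s.\ every cluster $\Gamma$ is exhausted and has $\delta(\Gamma)>0$.

Finally, $\Gamma$ can be grown by steps of the above kind from any subgraph $\Gamma'$ that has an edge. Hence $\delta(\Gamma')\ge\delta(\Gamma)>0$.
\end{proof}

\section{Colourings of sparse hypergraphs}

The next lemma extends Theorem~\ref{thm:Kup} to hypergraphs, with an unspecified constant. Its proof follows that of~\cite{Kup}.

\begin{lemma}\label{lem:colour}
For every $k\ge2$ there is $m_0$ such that the following holds for $m\ge m_0$. Every $k$-graph $\Gamma$ with $\varrho(\Gamma)\le m$ has a proper colouring with no rainbow subgraph $F$ satisfying $v(F)>k$ and $e(F)\ge m(v(F)-k)$.
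\end{lemma}

\begin{proof}
Order the vertices so that each is the last vertex of at most $km$ edges; we say that it \emph{owns} these edges. The \emph{base} of an edge is obtained by deleting its last vertex. Let $a:=\lfloor m\rfloor$ and $\eps:=a+1-m\in(0,1]$.

For $j=\lfloor km\rfloor,\dots,a+1$ in turn, we remove a set $B_j$ consisting of one edge owned by each vertex that currently owns exactly $j$ edges. We can do so with each base used at most $c_j:=\lceil(k-1)m/(j-m)\rceil$ times. Otherwise, by Hall's theorem, the edges owned by some set $U$ of such vertices have fewer than $|U|/c_j$ bases. These $j|U|$ edges then span fewer than $|U|(1+(k-1)/c_j)\le j|U|/m$ vertices, contradicting $\varrho(\Gamma)\le m$.

Every $(k-1)$-set lies in at most $c_j+1$ edges of $B_j$. So $B_j$ can be properly coloured with $kc_j+1\le2k^2m/(j-m)$ colours. Use a separate palette for each $B_j$, and give every other edge a colour of its own. The sets $B_j$ with $j\ge a+2$ use $T=O_k(m\log m)$ colours in total.

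Suppose that $F$ is rainbow, has $v>k$ vertices and has at least $m(v-k)$ edges. Let $s:=\lfloor(m/4)^{1/(k-1)}\rfloor$. Each of the first $s$ vertices of $F$ owns at most $m/4$ edges of $F$, and the first $k-1$ own none. In particular $v>s$. Counting edges by their owners, before and after the removal of $B_{a+1}$, gives
\[
m(v-k)\le(a+1)v-\frac{sm}2+T\qquad\text{and}\qquad m(v-k)\le av-\frac{sm}2+T+\frac{2k^2m}\eps .
\]
For large $m$ we have $T+km\le sm/4$. The first inequality then gives $v\ge sm/(4\eps)$, and the second gives $(1-\eps)v+sm/4\le2k^2m/\eps$. Together they imply $s\le8k^2$, which is false for large $m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hyper}(2) and of the $0$-statement of Theorem~\ref{thm:graphs}]
Let $p=o(n^{-1/m})$. By Theorem~\ref{thm:sat}, some seed $G$ of density at least $d$ contains no $S$ with $m_k(H-S)<m$. Every copy of $H$ in $G\cup R$ then contains a copy of a member of $\F$ that lies in $R$, and hence in a cluster.

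Use a separate palette on each cluster, and a new colour on each remaining edge. By Lemma~\ref{lem:clusters}, it suffices to colour any $\Gamma$ with $\varrho(\Gamma)<m$ so that no member of $\F$ is rainbow. For $m\ge m_0$ this is Lemma~\ref{lem:colour}.

Let $k=2$ and $m\ge19$. If $\varrho(\Gamma)\ge18$, apply Theorem~\ref{thm:Kup}. Otherwise $m_2(\Gamma)\le\varrho(\Gamma)+1<m$, so $\Gamma$ contains no member of $\F$.

Let $k=2$ and $b\ge3$. Order $V(\Gamma)$ so that each vertex has fewer than $2m$ earlier neighbours. Split the edges from each vertex to its earlier neighbours into as few groups of size at most three as possible, and give each group its own colour. If $m\le2$, every rainbow subgraph is a forest, whereas every member of $\F$ has a cycle. If $m>2$, every rainbow subgraph is $\lfloor m\rfloor$-degenerate, whereas by minimality every member of $\F$ has minimum degree greater than $m$.
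\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hyper}(3)]
Clearly $\mu(S)\ge m_k(H-S)$ for every $S$, so $\mu\ge m$. Now let $m_k(H-S)\le m$, and let $X$ attain $\mu(S)$. Then $\mu(S)\le m+1/(|X|-k)$. If $\mu(S)>m$, then $\binom{|X|}k>m(|X|-k)$, and so $|X|-k=\Omega_k(m^{1/(k-1)})$.
\end{proof}

\section{Proof of Theorem~\ref{thm:hyper}: $1$-statement}\label{sec:walks}

Fix a spanning subgraph $S\subseteq H$. Let $J:=H-S$, $h:=v(H)$ and $W:=W(J)$, and write $W(X)$ for $W_J(X)$. An injection of $V(H)$ is \emph{active} if it embeds $S$ into the seed $G$ and $J$ into $R$. By Theorem~\ref{thm:sat}, Theorem~\ref{thm:hyper}(1) follows from the next result.

\begin{proposition}\label{prop:walks}
Let $\mu>1$ satisfy $\mu\ge\mu(S)$, let $K>(3h+2)k/(1-1/\mu)$, and let $p\ge n^{-1/\mu}(\log n)^K$. If $G$ admits $\Omega(n^h)$ embeddings of $S$, then a.a.s.\ there are $\Omega(W)$ active injections, and in every locally $b$-bounded colouring of $G\cup R$ all but $o(W)$ of them are rainbow.
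\end{proposition}

We first set up notation that is used again in Section~\ref{sec:cliques}. Fix distinct $e,f\in E(H)$ and let $I:=e\cap f$. Put $g_i:=e$ for even $i$ and $g_i:=f$ for odd $i$, and let $D_g:=W/W(g)$ for $g\in\{e,f\}$. Given a colouring, call an active injection $\phi$ \emph{bad} if $\phi(e)$ and $\phi(f)$ have the same colour. We assume that $k!\,e(R)\le2n^kp$, which holds a.a.s. The active injections then have at most $2W(g)$ distinct restrictions to $g$.

\begin{observation}\label{obs:prune}
Every set of at least $\eps W$ active injections has a subset $\B$ with $|\B|\ge\eps W/5$ such that, for $g\in\{e,f\}$, each member of $\B$ agrees on $g$ with at least $\eps D_g/5$ members of $\B$.
\end{observation}

\begin{proof}
While some restriction to $e$ or $f$ is shared by too few members, delete these members. At most $4\eps W/5$ members are deleted.
\end{proof}

A \emph{walk} of length $\ell$ is a sequence $\phi_1,\dots,\phi_\ell$ of embeddings of $J$ into $R$ in which $\phi_i$ and $\phi_{i+1}$ agree on $g_i$. Its \emph{start} is $\phi_1|_{g_0}$ and its \emph{end} is $\phi_\ell|_{g_\ell}$. It is \emph{simple} if, for each $i\ge2$, the image of $\phi_i$ meets the earlier images only in $\phi_i(g_{i-1})$. Simple walks are the embeddings of the $k$-graph $C_\ell$ obtained by gluing $\ell$ copies of $J$ in this pattern, and
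\[
W(C_\ell)=W(e)D_{g_0}\cdots D_{g_{\ell-1}}.
\]
If all the terms of a walk are bad, then its start and end have the same colour and agree on $I$. As the colouring is locally $b$-bounded,
\begin{equation}\label{eq:ends}
\text{walks with bad terms, of a given length and start, have at most $bn^{k-|I|-1}$ ends.}
\end{equation}

\begin{proof}[Proof of Proposition~\ref{prop:walks}]
Let $\Lambda:=(\log n)^K$. We first note that
\begin{equation}\label{eq:closed}
W(X)\ge\Lambda W(A)\quad\text{whenever $A$ is a subset of an edge of $H$ and $A\subsetneq X\subseteq V(H)$.}
\end{equation}
Indeed, if $A$ is an edge, then $X$ contains at most $\mu(|X|-k)$ edges of $J$ other than $A$, by the definition of $\mu(S)$. If $|A|<k$, then either $X$ spans no edge of $J$, or the previous case gives $W(X)\ge n^kp\ge\Lambda n^{k-1}$. By~\eqref{eq:closed} and Observation~\ref{obs:second}, a.a.s.\ there are $\Omega(W)$ active injections.

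Let $L:=\lceil k\log n/\log\Lambda\rceil=o(\log n)$. Let $V_1,\dots,V_L$ be the vertex sets of the copies of $J$ in $C_L$. Let $Z_0,\dots,Z_L$ be the sets corresponding to $g_0,\dots,g_L$, so that $Z_{i-1},Z_i\subseteq V_i$ and $Z_{i-1}\cap Z_i=I$. We also write $W(X)$ for $W_{C_L}(X)$.

\begin{claim}\label{clm:chain}
If $Z_0\cup Z_L\subseteq X\subseteq V(C_L)$, then $W(X)\ge W(e)n^{k-|I|}p$.
\end{claim}

\begin{proof}
We have
\[
W(X)=W(Z_0)\prod_{i=1}^L\frac{W(X\cap V_i)}{W(X\cap Z_{i-1})}.
\]
By~\eqref{eq:closed}, the $i$th factor is at least $\Lambda$ unless $X\cap V_i\subseteq Z_{i-1}$, in which case it equals $1$. If every factor is at least $\Lambda$, then $W(X)\ge W(e)n^k$.

Otherwise $X\cap Z_i=I$ for some $0<i<L$. Let $X':=X\cap(V_1\cup\dots\cup V_i)$ and $X'':=X\cap(V_{i+1}\cup\dots\cup V_L)$. Then $W(X)=W(X')W(X'')/n^{|I|}$. The same product formula, read from either end, gives $W(X')\ge W(Z_0)=W(e)$ and $W(X'')\ge W(Z_L)\ge n^kp$.
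\end{proof}

By Lemma~\ref{lem:ext}, \eqref{eq:closed} and Claim~\ref{clm:chain}, the following properties hold a.a.s.\ for all pairs $e,f$.
\begin{enumerate}[label=\bf(P.\arabic*),leftmargin=*]
\item\label{P1} For $g\in\{e,f\}$, at most $(\log n)^{3h}D_g/\Lambda$ embeddings of $J$ take prescribed values on $g$ and on one further vertex.
\item\label{P2} At most $(\log n)^{3hL}W(C_L)/(W(e)n^{k-|I|}p)$ simple walks of length $L$ have a prescribed start and end.
\end{enumerate}
Let $\eps:=1/\log n$. Suppose that, for some colouring and some pair $e,f$, at least $\eps W$ active injections are bad. Apply Observation~\ref{obs:prune} to them, and fix the restriction to $e$ of a member of $\B$. We build simple walks with this start and with terms in $\B$, one term at a time.

There are at least $\eps D_{g_{i-1}}/5$ candidates for the $i$th term. Since $K\ge3h+3$, Property~\ref{P1} shows that at most half of them use one of the at most $hL$ earlier vertices outside the image of $g_{i-1}$. So we obtain at least $(\log n)^{-2L}W(C_L)/W(e)$ walks.

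By~\eqref{eq:ends} and Property~\ref{P2}, there are at most $b(\log n)^{3hL}W(C_L)/(W(e)np)$ such walks. Therefore
\[
n^{1-1/\mu}\le np\le b(\log n)^{(3h+2)L}=n^{(3h+2)k/K+o(1)},
\]
contrary to the choice of $K$.
\end{proof}

\section{Proof of Theorem~\ref{thm:graphs}: $1$-statement}

In this section $k=2$ and $r:=r(d)$. Let $P_1,\dots,P_r$ be a partition attaining $m=m_2(H;r)>1$. We may assume that no part is empty. Put $H_i:=H[P_i]$, $J:=H_1\cup\dots\cup H_r$ and $W_i:=W(H_i)$. We prove a supersaturation result in which the seed may even be chosen after the random graph.

\begin{proposition}
Let $b\ge1$ and $p=\omega(n^{-1/m})$. Then a.a.s., for every $G\in\sG_{d,n}$, every locally $b$-bounded colouring of $G\cup R$ contains $\Omega(W_1\cdots W_r)$ rainbow copies of $H$.
\end{proposition}

\begin{proof}
The graph $R$ a.a.s.\ has the following properties.
\begin{enumerate}[label=\bf(Q.\arabic*),leftmargin=*]
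\item\label{Q1} All degrees are at most $2pn$, and $e_R(U,U')=p|U||U'|+o(pn^2)$ for all disjoint $U,U'$.
\item\label{Q2} For each $i$, there are at most $2W_i$ embeddings of $H_i$.
\item\label{Q3} For distinct $y,v\in P_i$ and every set $\Pi$ of at most $bn$ ordered pairs, $o(W_i)$ embeddings $\phi$ of $H_i$ satisfy $(\phi(y),\phi(v))\in\Pi$.
\end{enumerate}
The first follows from Chernoff's inequality and the second from Observation~\ref{obs:second}. For the third, note that $W_J(X)\ge n^2p$ whenever $|X|\ge2$. So a.a.s.\ at most $W_i^2\log n/(n^2p)$ pairs of embeddings agree on $y$ and $v$, and the Cauchy--Schwarz inequality gives~\ref{Q3}. We also assume the conclusion of Theorem~\ref{thm:KLR} for $J$, with $\rho=1/(2e(J))$ and with the finitely many values of $\eta$ needed below.

Fix $G$ and a colouring. Assign each colour to a uniformly random edge of $J$, independently. For $g\in E(J)$, let $R_g$ consist of the edges of $R$ whose colour is assigned to $g$.

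Let $A_c$ be the adjacency matrix of the edges of colour $c$ in $R$. Then $\|A_c\|\le b$, and the row sums of $\sum_cA_c^2$ are at most $2bpn$. By Theorem~\ref{thm:Bern} with $x=pn/\log n$, some assignment makes the adjacency matrix of every $R_g$ differ from $\sum_cA_c/e(J)$ by $o(pn)$ in norm. Fix such an assignment. By~\ref{Q1},
\[
e_{R_g}(U,U')=p|U||U'|/e(J)+o(pn^2)\qquad\text{for all disjoint }U,U'.
\]

Call an embedding of $H_i$ \emph{good} if it maps each edge $g$ into $R_g$. Given $U$ with $|U|\ge\eta n$, choose $v(J)$ disjoint subsets of $U$ of size $\lfloor|U|/v(J)\rfloor$. Delete $o(pn^2)$ edges so that the relevant pairs have equally many edges. Theorem~\ref{thm:KLR} then gives $\Omega_\eta(W_1\cdots W_r)$ embeddings of $J$ into $U$ that are good on every part. By~\ref{Q2},
\begin{equation}\label{eq:good}
\text{every set of at least $\eta n$ vertices contains $\Omega_\eta(W_i)$ good embeddings of $H_i$.}
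\end{equation}

Let $\mathcal Z_i$ be the set of tuples $(\phi_1,\dots,\phi_i,z_{i+1},\dots,z_r)$ in which each $\phi_j$ is a good embedding of $H_j$, and the $r$ sets $\phi_j(P_j)$ and $\{z_j\}$ are pairwise completely joined in $G$. We show by induction that $|\mathcal Z_i|=\Omega(W_1\cdots W_in^{r-i})$. For $i=0$ this is Theorem~\ref{thm:sat} applied to $K_r$.

For the inductive step, there are $O(W_1\cdots W_{i-1}n^{r-i})$ choices for the coordinates other than $z_i$, by~\ref{Q2}. By the bound on $|\mathcal Z_{i-1}|$, $\Omega(W_1\cdots W_{i-1}n^{r-i})$ of these choices leave $\Omega(n)$ options for $z_i$. Applying~\eqref{eq:good} to each such set of options gives the bound on $|\mathcal Z_i|$.

Each member of $\mathcal Z_r$ is an embedding of $H$ that is rainbow on $J$. It remains to discard those in which an edge $e\notin E(J)$ has the same colour as another edge $f$. There are a part $P_i$ and a vertex $v\in(e\setminus f)\cap P_i$ with $|f\cap P_i|\le1$. Fix all $\phi_j$ with $j\ne i$. Once the image of $f\cap P_i$ is known, at most $b$ values of $\phi_i(v)$ give $e$ the colour of $f$. This leaves $o(W_i)$ choices for $\phi_i$, by~\ref{Q3} if $|P_i|\ge2$ and trivially otherwise. By~\ref{Q2}, only $o(W_1\cdots W_r)$ members are discarded.
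\end{proof}

\section{Rainbow complete hypergraphs}\label{sec:cliques}

In this section we prove Theorem~\ref{thm:cliques}. Let $q:=q(k,t)$ and $\alpha:=(t-k)/q$. Since $k!/k^k\le2/9$, for large $t$ we have $\frac34\binom tk\le q\le\binom tk$, and so $\alpha=\Theta_k(t^{1-k})$.

Given a partition into $k$ parts, a $k$-set is \emph{transversal} if it meets every part. For a set $Y$, let $\delta(Y)$ equal $|Y|$ minus $\alpha$ times the number of non-transversal $k$-subsets of $Y$. Every $t$-set $K$ has $\delta(K)\le k$, with equality if it is partitioned as evenly as possible.

\begin{lemma}\label{lem:shape}
If $|K|=t$ and $Y\subseteq K$ has size $y>k$, then
\[
\delta(Y)\ge\min\Big\{\max\Big\{k+\frac12,\frac y{15}\Big\},\ \delta(K)+\frac{t-y}{25}\Big\}.
\]
\end{lemma}

\begin{proof}
Suppose first that $(y/t)^{k-1}\le0.7$. Then $\alpha\binom yk\le\frac43y(y/t)^{k-1}\le\frac{14}{15}y$, so $\delta(Y)\ge y/15$. This is at least $k+1/2$ unless $y<15k+8$, in which case $\alpha\binom yk\le1/2$.

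Otherwise, add the vertices of $K\setminus Y$ one at a time. A vertex added to a set of size $s\ge y$ creates at least
\[
\binom s{k-1}-\Big(\frac s{k-1}\Big)^{k-1}\ge\Big(\frac12-o(1)\Big)\frac{s^{k-1}}{(k-1)!}
\]
non-transversal $k$-sets, where $o(1)$ refers to $t\to\infty$. Multiplied by $\alpha$, this is at least $0.35k-o(1)\ge1.04$. So each added vertex lowers $\delta$ by at least $1/25$.
\end{proof}

By Erd\H os's theorem~\cite{Erd}, a family has Tur\'an density below $d\le k!/k^k$ exactly when it has a $k$-partite member. Lemma~\ref{lem:shape} therefore gives $m(K_t^{(k)},d)<\mu(K_t^{(k)},d)=1/\alpha$, as claimed in the introduction.

\begin{lemma}\label{lem:overlap}
Let $K_1,\dots,K_\ell$ be $t$-sets, any two sharing at most $30k$ vertices, such that each $K_i$ with $i\ge2$ shares at least $k$ vertices with some earlier set. Let $Y_i:=K_i\cap\bigcup_{j<i}K_j$, and suppose that $|Y_j|>k$ for at most $2k$ indices $j<\ell$. Then the number $z$ of $k$-subsets of $K_\ell$ contained in an earlier set satisfies $\alpha z\le1/(8k)$.
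\end{lemma}

\begin{proof}
Let $Z$ be such a subset, and let $K_j$ be the first set containing it. If $Z\not\subseteq Y_j$, then some vertex of $K_\ell$ first appears in $K_j$; at most $t$ indices $j$ have this property. If $Z\subseteq Y_j$, then $|Y_j|>k$, since otherwise $Y_j$ lies in an earlier set. Hence $z\le(t+2k)(30k)^k$, and $\alpha z=O_k(t^{2-k})$.
\end{proof}

\subsection{The $0$-statement}

Let $p=o(n^{-\alpha})$. Let $G$ be the balanced complete $k$-partite $k$-graph on $[n]$, whose density is at least $k!/k^k$. A \emph{clique} is a $t$-set all of whose non-transversal $k$-subsets are edges of $R$. These are exactly the copies of $K_t^{(k)}$ in $G\cup R$.

A.a.s.\ every non-empty subgraph of $R$ on at most $2t$ vertices has $\delta_\alpha>0$. This has two consequences. First, every clique $K$ has $\delta(K)>0$. It therefore has at least $(t/k)^k-O_k(t^{k-1})$ transversal subsets, and so $\Omega_k(t)$ vertices in each part. Second, any two cliques satisfy $\delta(K\cap K')<\delta(K)+\delta(K')\le2k$. By Lemma~\ref{lem:shape}, they share fewer than $30k$ or more than $t-50k$ vertices.

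Let $\K$ be a maximal family of cliques, any two of which share fewer than $30k$ vertices. Call two members adjacent if they share a transversal $k$-set. List each connected class as $K_1,K_2,\dots$ in breadth-first order, and define $Y_i$ as in Lemma~\ref{lem:overlap}. Let $\Gamma_i$ be the $k$-graph formed by the vertices and the non-transversal $k$-subsets of $K_1,\dots,K_i$.

We follow $\delta_\alpha(\Gamma_i)$, which starts at a value of at most $k$, until it becomes non-positive. A step with $|Y_i|=k$ changes it by at most $t-k-\alpha q=0$. By Lemma~\ref{lem:overlap} and induction, a step with $|Y_i|>k$ changes it by at most $k-|Y_i|+1/2\le-1/2$, and there are at most $2k$ steps of this kind.

As in the proof of Lemma~\ref{lem:clusters}, there are at most $C^\ell$ possibilities for $\Gamma_\ell$ up to isomorphism, since the breadth-first parents form a non-decreasing sequence. Each possibility has at least $\ell$ edges. By Observation~\ref{obs:growth}, a.a.s.\ every class is exhausted while $\delta_\alpha$ is still positive. In particular, $|Y_i|\le2k$ for all $i$.

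For each $K_i$, choose $50k+2$ pairwise disjoint transversal $k$-subsets of $K_i\setminus Y_i$ and give them a common new colour. No set is chosen twice, because different classes share no transversal set. Give every other edge a colour of its own. Every colour class is a matching.

By the maximality of $\K$, every clique misses fewer than $50k$ vertices of some member of $\K$. It therefore contains two edges of the same colour. \qed

\subsection{The $1$-statement}

Let $H:=K_t^{(k)}$, let $S$ be its balanced complete $k$-partite subgraph, and use the notation of Section~\ref{sec:walks}. By monotonicity, we may assume that $D:=n^{t-k}p^q$ tends to infinity and is at most $\log n$. Then $W=Dn^k$ and $D\le D_g\le n^{1/4}$. By Lemma~\ref{lem:shape}, $W(X)\ge n^{k+1/25}$ whenever $k<|X|<t$.

By Theorem~\ref{thm:sat} and Observation~\ref{obs:second}, a.a.s.\ there are $\Omega(W)$ active injections. Moreover, only $o(W)$ pairs of them have images sharing more than $k$ but fewer than $t$ vertices. So a.a.s.\ there is a family $\K$ of $\Omega(W)$ active injections that are pairwise \emph{separated}, meaning that their images share at most $k$ vertices. We show that every locally $b$-bounded colouring makes some member of $\K$ rainbow.

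Fix $e$ and $f$. Let $L$ be the least integer for which $\Delta:=W(C_L)/W(e)$ is at least $n^{k-|I|-3/4}$. Then $\Delta\le n^{k-|I|-1/2}$, and $L=o(\log n)$ because $D\to\infty$. We consider two types of walks.
\begin{enumerate}[label=\bf(T.\arabic*),leftmargin=*]
\item\label{T1} Walks of length $\ell\le L$, with pairwise separated terms, that are not simple although their first $\ell-1$ terms form a simple walk.
\item\label{T2} Simple walks of length $L$ that have a \emph{partner}. This is a different simple walk of length $L$, with the same start and end, such that any two distinct terms of the two walks are separated.
\end{enumerate}

\begin{claim}\label{clm:types}
A.a.s., for each $\ell\le L$, at most $W(C_\ell)n^{-1/4}$ walks of length $\ell$ are of either type.
\end{claim}

\begin{proof}
We bound expectations by adding pairwise separated terms one at a time. Consider a term that agrees with an earlier term on $g$ and uses $k+x$ earlier vertices; call $x$ its \emph{excess}. If $x=0$, it contributes a factor of at most $D_g$. If $x\ge1$, and at most $2k$ earlier terms have positive excess, then Lemma~\ref{lem:overlap} and $p\ge n^{-\alpha}$ show that it contributes at most
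\[
(\log n)^t\,n^{t-k-x}p^q\,n^{1/(8k)}\le(\log n)^tD_g\,n^{-x+1/(8k)}.
\]
So the expected number of walks of type~\ref{T1} and length $\ell$ is at most $W(C_\ell)n^{-1/2}$.

Now let $(\phi_j)$ be a simple walk with partner $(\phi'_j)$. Let $i$ be the first index with $\phi'_i\ne\phi_i$. Let $j\ge i$ be the first index for which $\phi'_j(g_j)$ lies in the vertex set of the first walk. It exists because the two ends agree.

None of $\phi'_i,\dots,\phi'_j$ is a term of the first walk. For $\phi'_i$, this holds because $\phi_i(g_{i-1})$ lies in the image of no term of that walk other than $\phi_i$ and, if $i>1$, $\phi_{i-1}=\phi'_{i-1}$. For the later terms it follows from the choice of $j$.

Add $\phi'_i,\phi'_{i+1},\dots$ to the first walk, and stop as soon as the total excess is at least $k-|I|$. This happens at the latest at $\phi'_j$, which uses earlier vertices on all of $e\cup f$. At most $k$ added terms have positive excess, and the product of the factors $D_g$ over the added terms is at most $\Delta$. Hence the expected number of walks of type~\ref{T2} is at most
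\[
(\log n)^{O(1)}\,W(C_L)\,\Delta\,n^{-(k-|I|)+1/8}\le W(C_L)n^{-1/3}.
\]
The claim follows from Markov's inequality.
\end{proof}

Assume that Claim~\ref{clm:types} holds for all pairs $e,f$, and that some colouring makes no member of $\K$ rainbow. Then, for some pair $e,f$ and a constant $\eps>0$, at least $\eps W$ members of $\K$ are bad. Apply Observation~\ref{obs:prune} to them.

Choose $\phi_1\in\B$ uniformly at random. For $i<L$, choose $\phi_{i+1}$ uniformly among the members of $\B\setminus\{\phi_i\}$ that agree with $\phi_i$ on $g_i$. Any given initial segment of length $\ell$ has probability at most
\[
(10/\eps)^\ell/W(C_\ell)=n^{o(1)}/W(C_\ell).
\]
If the walk is not simple, then its shortest non-simple initial segment is of type~\ref{T1}. By Claim~\ref{clm:types}, with probability $1-o(1)$ the walk is simple and has no partner.

However, a simple walk with terms in $\B$ and without a partner is determined by its start and end. By~\eqref{eq:ends}, there are at most $2bW(e)n^{k-|I|-1}\le2bW(C_L)n^{-1/4}$ such walks, and their total probability is $o(1)$. This contradiction completes the proof of Theorem~\ref{thm:cliques}. \qed

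\section{Partitions into forests}

\begin{proof}[Proof of Proposition~\ref{prop:forests}]
We first show that $s$ exists. Split $V(H)$ into $r$ induced forests and root their components. Let $T$ be the rooted forest with $N$ roots in which every vertex of depth less than $v(H)$ has $N$ children. Map the $i$th forest randomly into the $i$th copy of $T$: send each root to a uniformly random root, and each other vertex to a uniformly random child of the image of its parent. Two given vertices have the same image with probability at most $1/N$.

Fix a locally $b$-bounded colouring of $T^{\vee r}$ and distinct edges $e,f$ of $H$. Reveal the forests one after another, parents before children, starting with the forest that contains $e\cap f$ if this set is non-empty. The last vertex of $e\cup f$ to be revealed lies in only one of the two edges. So $e$ and $f$ receive the same colour with probability at most $b/N$. Thus $T^{\vee r}\rainbow_b H$ for large $N$.

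Now let $T$ attain $s$. By Theorem~\ref{thm:sat}, every seed admits $\Omega(n^{rv(T)})$ embeddings of the complete $r$-partite graph with parts of size $v(T)$. This settles the case $s=0$. If $s\ge1$ and $p=\omega(n^{-1-1/s})$, then Observation~\ref{obs:second}, applied to $r$ disjoint copies of $T$, shows that a.a.s.\ $T^{\vee r}\subseteq G\cup R$.

Finally, if $p=o(n^{-1-1/s})$, then a.a.s.\ $R$ is a forest whose components have fewer than $s$ edges. Take $G$ to be the $r$-partite Tur\'an graph. Then $G\cup R$ is isomorphic to a subgraph of $R^{\vee r}$, which by the minimality of $s$ has a locally $b$-bounded colouring with no rainbow copy of $H$.
\end{proof}

\end{document}
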